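\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\wh}{\widehat}
\newcommand{\ex}{\mathrm e}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Multilinear Fourier multipliers]{Multilinear Fourier multipliers with Lorentz-Sobolev symbols: the full range and the limiting cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\geq 2$ and every $N$-tuple of Lebesgue exponents, we determine exactly which Lorentz-Sobolev spaces consist of $N$-linear Fourier multipliers. We then replace this global hypothesis by a weaker, dilation invariant one, which also contains the H\"ormander condition and yields a sharp criterion for sums of dyadic dilates of a symbol. Finally, we find the exact range of the multilinear H\"ormander theorem at the critical smoothness, in both its Besov and its Lorentz-Sobolev form.
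\end{abstract}

\maketitle

\section{Introduction and overview of the results}

Let $N\geq 2$ and $d=Nn$. A bounded function $m$ on $\R^d=(\R^n)^N$ gives rise to the multiplier operator
$$
T_m(f_1,\dots,f_N)(x)=\int_{\R^d} m(\xi)\prod_{\nu=1}^N \wh{f_\nu}(\xi_\nu)\, e^{2\pi i x\cdot(\xi_1+\dots+\xi_N)}\,d\xi,
$$
which we abbreviate to $T_m(f)$. We fix $1\leq p_1,\dots,p_N\leq\infty$, put $1/p=\sum_\nu 1/p_\nu$, and denote by $\|T_m\|$ the least $C\in[0,\infty]$ such that $\|T_m(f)\|_p\leq C\prod_\nu\|f_\nu\|_{p_\nu}$ for all Schwartz functions $f_\nu$.

Two scales of spaces will measure the symbol. Let $\{\Lambda_j\}_{j\geq0}$ be the usual inhomogeneous Littlewood-Paley decomposition on $\R^d$, with $\wh{\Lambda_ju}$ supported in $\{|y|\leq 2^{j+1}\}$. For $1<\rho<\infty$, $1\leq\sigma\leq\infty$ and $s,\tau>0$, set
$$
\|m\|_{L^{\rho,\sigma}_s}=\|(I-\Delta)^{\frac s2}m\|_{\rho,\sigma},\qquad
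\|m\|_{B^{\rho,\sigma}_\tau}=\Big(\sum_{j\geq0}\big(2^{\frac{jd}\rho}\|\Lambda_jm\|_{\rho,\sigma}\big)^\tau\Big)^{\frac1\tau},
$$
where $\|\cdot\|_{\rho,\sigma}$ is the Lorentz norm. Our Besov spaces thus always have the critical smoothness $d/\rho$.

Improving on \cite{GHS,KMT1}, Slav\'ikov\'a \cite[Theorems 1.1 and 3.1]{S} proved that if $N=2$ and $p_1=p_2=2$, then
\begin{equation}\label{E:slavikova}
\|T_m\|\lesssim\|m\|_{B^{4,\infty}_1}\lesssim\|m\|_{L^{4,\infty}_s},\qquad s>n/2.
\end{equation}
Kato, Miyachi and Tomita \cite{KMT2} treated all $N$ in the range $p\leq2\leq p_\nu$, where $4$ becomes $2N/(N-1)$; see also \cite{GHHP}. For $N=2$, following \cite{BGHH}, they found in \cite{KMT3} the largest $q=q(p_1,p_2)$ such that $T_m$ is bounded whenever sufficiently many derivatives of $m$ lie in $L^q$. They also replaced $L^q$ by $L^{q,\infty}$ when $p_1,p_2>1$ and $2/3<p<\infty$.

Theorems of H\"ormander type have instead the form
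\begin{equation}\label{E:hormander}
\|T_m\|\lesssim\sup_{k\in\Z}\|\phi\, m(2^k\cdot)\|_X,
\end{equation}
where $\phi$ is smooth, supported in $\{1/2\leq|\xi|\leq2\}$, and $\sum_k\phi(2^k\xi)=1$ for $\xi\neq0$. For $N=2$ and $p_1=p_2=2$, Grafakos, He and Honz\'ik \cite{GHH} obtained \eqref{E:hormander} with $X=L^4_s$, $s>n/2$. Other exponents and other $N$ are covered in \cite{GN,GHHP,L+}, always above the critical smoothness. At the critical smoothness, Grafakos and Park \cite{GP} proved \eqref{E:hormander} with $X=L^{\rho,1}_{d/\rho}$ for $\rho<2$ and a certain range of exponents. They left open the other exponents and the case $\rho\geq2$. It was observed in \cite[Section 6]{S} that \eqref{E:slavikova} and the theorem of \cite{GHH} are incomparable, and the problem was posed there of finding an analogue of \eqref{E:slavikova} for the operator $\sum_kT_{m(2^k\cdot)}$.

\medskip
Our first goal is to give \eqref{E:slavikova} its final form. Put
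\begin{equation}\label{E:t}
t_0=(\max\{p,2\})',\qquad t_\nu=\min\{p_\nu,2\}\quad(1\leq\nu\leq N),
\end{equation}
and define $q$ and $r$ by
\begin{equation}\label{E:q}
\frac1q=\max_{J}\frac1{|J|-1}\Big(\sum_{\nu\in J}\frac1{t_\nu}-1\Big),\qquad
r=\begin{cases}q'&\text{if }q\in\{t_0,\dots,t_N\},\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
The maximum is taken over all $J\subseteq\{0,\dots,N\}$ with $|J|\geq2$.

\begin{thm}\label{T:global}
Let $1<\rho<\infty$, $1\leq\sigma\leq\infty$ and $s>0$. The inequality $\|T_m\|\leq C\|m\|_{L^{\rho,\sigma}_s}$ holds for all $m$ if and only if one of the following is true:
\begin{enumerate}[\rm(a)]
\item $\rho<q$ and $s>d/\rho$;
\item $\rho<q$, $s=d/\rho$ and $\sigma=1$;
\item $\rho=q$, $s>d/q$ and $\sigma\leq r$.
\end{enumerate}
\end{thm}

If $p\leq2\leq\min_\nu p_\nu$, then $(q,r)=(2N/(N-1),\infty)$, so the Sobolev estimate in \eqref{E:slavikova} is an instance of (c). For $N=2$,
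$$
\frac1q=\max\Big\{\frac14,\ \frac1{2p_1},\ \frac1{2p_2},\ \frac12-\frac1{2p},\ \frac1{2p}-\frac14,\ \frac1p-1\Big\},
$$
and $r=\infty$ unless $\min\{p_1,p_2\}=1$, $p=2/3$ or $p=\infty$. This is the exponent of \cite{KMT3}, and where the estimates of \cite{KMT2,KMT3} apply, a dilation argument lowers their smoothness to $s>d/q$. The new points are the exact second Lorentz index, the borderline $s=d/\rho$, and, for $N\geq3$, the exponents outside the range $p\leq2\leq p_\nu$. Theorem~\ref{T:besov} gives the Besov version, with the optimal summation index.

Next we weaken the hypothesis itself. Let $\tau=\min\{p,1\}$ and
$$
a_{k,j}=2^{\frac{jd}q}\big\|\Lambda_j[\phi\,m(2^k\cdot)]\big\|_{q,r},\qquad
\Hc(m)=\sup_{k\in\Z}\Big(\sum_{j\geq0}\ \sup_{h\geq0}a_{k+h,j+h}^{\,\tau}\Big)^{\frac1\tau}.
$$

\begin{thm}\label{T:unified}
If $1<p_1,\dots,p_N<\infty$, then $\|T_m\|\leq C\Hc(m)$ for every bounded $m$.
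\end{thm}

In Section~\ref{S:comparison} we show that $\Hc(m)$ is dominated both by $\|m\|_{B^{q,r}_\tau}$ and by the right-hand side of \eqref{E:hormander} with $X=L^{q,r}_s$, $s>d/q$. For $N=2$ and $p_1=p_2=2$, Theorem~\ref{T:unified} therefore contains both \eqref{E:slavikova} and the theorem of \cite{GHH}. It also answers the question from \cite{S}.

\begin{cor}\label{C:sum}
Let $1<p_1,\dots,p_N<\infty$ and $s>d/q$, and let $\{\beta_i\}_{i\geq0}$ be a non-increasing sequence. If $m$ vanishes on the unit ball and $\|\phi(2^{-i}\cdot)m\|_{L^{q,r}_s}\leq\beta_i$ for $i\geq0$, then
$$
\Big\|\sum_{k\in\Z}T_{m(2^k\cdot)}\Big\|\leq C\Big(\sum_{i\geq0}\beta_i^\tau\Big)^{\frac1\tau}.
$$
If $\sum_i\beta_i=\infty$, then there is such an $m$ for which $\sum_km(2^k\cdot)$ is not essentially bounded.
\end{cor}

For $p\geq1$ the exact condition is thus $\sum_i\beta_i<\infty$. Criteria of a different nature for sums of dilates are given in \cite{DPS}.

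One would like to delete the supremum over $h$ from $\Hc(m)$, that is, to have \eqref{E:hormander} with a critical Besov space. Our last theorem tells exactly when this is possible.

\begin{thm}\label{T:critical}
Let $1<p_1,\dots,p_N<\infty$, $1<\rho<\infty$ and $1\leq\sigma\leq\infty$.
\begin{enumerate}[\rm(i)]
\item Inequality \eqref{E:hormander} holds with $X=B^{\rho,\sigma}_1$ if and only if either $\rho<q$, or $\rho=q$ and $p<2<\min_\nu p_\nu$.
\item Inequality \eqref{E:hormander} holds with $X=L^{\rho,1}_{d/\rho}$ if and only if $\rho<q$.
\item If $p_1=\dots=p_N=2$, then
$$
\|T_m(f)\|_{2/N,u}\leq C\sup_{k\in\Z}\|\phi\,m(2^k\cdot)\|_{B_1^{q,\infty}}\prod_{\nu=1}^N\|f_\nu\|_2
$$
holds for $u=2$ and fails for every $u<2$.
\end{enumerate}
\end{thm}

Part (ii) settles the question of \cite{GP} for these exponents. Part (iii) is a multilinear counterpart of Seeger's $H^1\to L^{1,2}$ theorem \cite{Se}. Along the way we find a compactly supported symbol that lies in $L^{\rho,1}_{(N-1)n/2}$ for all $\rho$ and is not a multiplier for any exponents. Hence the strict inequality $s>n/2$ in \cite{S,GHH} is necessary. The linear limiting case was disproved in \cite{S2}.

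We do not claim that the condition $\Hc(m)<\infty$ is necessary, or that $\tau$ is optimal in Theorem~\ref{T:unified} when $p<1$. The exponents $p_\nu\in\{1,\infty\}$ are treated only for the global conditions.

\medskip
{\it Notation.} The spectrum of a function is the support of its Fourier transform. We write $\ex(t)=e^{2\pi it}$, $M$ for the centered Hardy-Littlewood maximal operator, and
$$
\A^t_Rf(x)=\Big(\frac1{|B(x,R)|}\int_{B(x,R)}|f|^t\Big)^{\frac1t},
$$
with the usual change if $t=\infty$. The letter $\delta$ denotes small positive constants. We freely use the inequalities of H\"older, Young, Hausdorff-Young, Bernstein and Fefferman-Stein, together with their Lorentz space versions obtained by real interpolation. We also use the following standard fact. If $X$ is $L^{\rho,\sigma}$ or $L^\infty$, $s>0$ and $h\geq0$, then
\begin{equation}\label{E:standard}
\begin{gathered}
\|\partial^\alpha u\|_X\lesssim2^{h(|\alpha|-s)}\ \text{ for }|\alpha|\leq s+2\\
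\text{implies}\quad 2^{js}\|\Lambda_ju\|_X\lesssim2^{-\delta|j-h|}\ \text{ for }j\geq0.
\end{gathered}
\end{equation}

\section{Some elementary lemmas}\label{S:lemmas}

In this section $t_0,\dots,t_N$ are arbitrary numbers in $[1,2]$, the exponents $q$ and $r$ are given by \eqref{E:q}, and $q>1$. Put
$$
J_-=\{\nu:t_\nu<q\},\qquad J_*=\{\nu:t_\nu\leq q\}.
$$
By \eqref{E:q}, we have $\sum_{\nu\in J}(1/t_\nu-1/q)\leq1/q'$ for every $J$, with equality for some $J$ having at least two elements. Consequently,
\begin{equation}\label{E:balance}
\sum_{\nu\in J_-}\Big(\frac1{t_\nu}-\frac1q\Big)=\frac1{q'},
\end{equation}
$|J_*|\geq2$, and $J_*$ attains the maximum in \eqref{E:q}. Moreover, $q$ and $r$ do not change if some $t_\nu>q$ is slightly decreased.

Let $\Gamma=\{z=(z_0,\dots,z_N)\in(\Z^n)^{N+1}:z_0+\dots+z_N=0\}$. We identify $\Gamma$ with $\Z^d$ by omitting $z_0$. The reduction of multiplier estimates to positive sums over $\Gamma$ goes back to \cite{KMT1,KMT2,KMT3}.

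\begin{lm}\label{L:lattice}
For all sequences $A_0,\dots,A_N$ on $\Z^n$,
$$
\Big\|\prod_{\nu=0}^NA_\nu(z_\nu)\Big\|_{\ell^{q',r'}(\Gamma)}\lesssim\prod_{\nu=0}^N\|A_\nu\|_{\ell^{t_\nu',t_\nu}},
$$
where $\ell^{\infty,1}$ is to be read as $\ell^\infty$.
\end{lm}

\begin{proof}
Normalize the norms on the right to be $1$, and assume first that all $t_\nu>1$. By rearranging $|A_\nu|$, we split its support into sets $E_{\nu,i}$, $i\geq0$, with at most $2^i$ elements, such that
$$
|A_\nu|\leq\alpha_\nu(i)2^{-i/t_\nu'}\ \text{ on }E_{\nu,i},\qquad\|\alpha_\nu\|_{\ell^{t_\nu}}\lesssim1.
$$
For $\mathbf i=(i_0,\dots,i_N)$, put $i_*=\max_\nu i_\nu$, and let $F_{\mathbf i}$ be the restriction of the product to $\Gamma\cap\prod_\nu E_{\nu,i_\nu}$. Any $N$ coordinates determine a point of $\Gamma$, so this set has at most $2^{\sum_\nu i_\nu-i_*}$ elements. Using \eqref{E:balance}, we get $\|F_{\mathbf i}\|_{q',1}\lesssim2^{-\Theta(\mathbf i)}\prod_\nu\alpha_\nu(i_\nu)$, where
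$$
\Theta(\mathbf i)=\sum_{\nu\in J_-}\Big(\frac1{t_\nu}-\frac1q\Big)(i_*-i_\nu)+\sum_{\nu\notin J_*}\Big(\frac1q-\frac1{t_\nu}\Big)i_\nu.
$$

Suppose that $J_-=J_*$, so that $r'=1$. Choose distinct $\nu_1,\nu_2\in J_-$. Then $\Theta(\mathbf i)\geq\delta\sum_{\nu\in J_-}|i_\nu-i_{\nu_1}|+\delta\sum_{\nu\notin J_-}i_\nu$. Since every $\alpha_\nu$ lies in $\ell^2$,
$$
\sum_{\mathbf i}\|F_{\mathbf i}\|_{q',1}\lesssim\sum_{i,i'}2^{-\delta|i-i'|}\alpha_{\nu_1}(i)\alpha_{\nu_2}(i')\lesssim1.
$$

Suppose that $J_-\neq J_*$, so that $r'=q\leq2\leq q'$. We have $\|F\|_{q',q}^q\approx\int_0^\infty\lambda^{q-1}\#\{|F|>\lambda\}^{q/q'}d\lambda$, and the $F_{\mathbf i}$ have disjoint supports. Hence
$$
\Big\|\sum_{\mathbf i}F_{\mathbf i}\Big\|_{q',q}^q\lesssim\sum_{\mathbf i}\|F_{\mathbf i}\|_{q',q}^q\lesssim\sum_{\mathbf i}2^{-q\Theta(\mathbf i)}\prod_\nu\alpha_\nu(i_\nu)^q\lesssim1,
$$
because $\alpha_\nu\in\ell^q$ for $\nu\in J_*$, while $2^{-q\Theta}$ decays geometrically in the other indices.

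Finally, if $t_{\nu_0}=1$, then \eqref{E:balance} gives $J_-=\{\nu_0\}\neq J_*$. We bound $|A_{\nu_0}|$ by $1$ and decompose only the other sequences. The last computation then applies with the index $\nu_0$ omitted.
\end{proof}

\begin{prop}\label{P:local}
If $m\in L^{q,r}(\R^d)$ has spectrum in $\{|y|\leq R\}$, then
$$
\A_R^{t_0'}[T_m(f)](x)\lesssim R^{\frac dq}\|m\|_{q,r}\prod_{\nu=1}^N\A_{3R}^{t_\nu}f_\nu(x),\qquad x\in\R^n.
$$
\end{prop}

\begin{proof}
By translation and dilation we may take $x=0$ and $R=1/8$. Let $\chi\in C_c^\infty(B(0,3R))$ equal $1$ near $\overline{B(0,2R)}$, and let $P_\nu$ be the $\Z^n$-periodization of $\chi f_\nu$. The kernel of $T_m$ is supported in $\{|y|\leq R\}$. Therefore, for $|x|\leq R$,
$$
T_m(f)(x)=\sum_{z\in\Gamma}m(z_1,\dots,z_N)\prod_{\nu=1}^N\wh{P_\nu}(z_\nu)\,\ex(-x\cdot z_0).
$$
We integrate this against a function $P_0$ supported in $B(0,R)$, regarded as a function on $\T^n$. H\"older's inequality, Lemma~\ref{L:lattice} and the Hausdorff-Young inequality $L^t(\T^n)\to\ell^{t',t}$ bound the result by a multiple of $\|m\|_{\ell^{q,r}(\Z^d)}\prod_{\nu=0}^N\|P_\nu\|_{t_\nu}$.

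It remains to note that $m=m*\Psi$ for a fixed Schwartz function $\Psi$. The map $u\mapsto(u*\Psi)|_{\Z^d}$ is bounded from $L^1$ to $\ell^1$ and from $L^\infty$ to $\ell^\infty$, hence from $L^{q,r}$ to $\ell^{q,r}$.
\end{proof}

The next lemma replaces duality when $p\leq1$. For Lebesgue norms, part (i) is essentially due to Grafakos and Kalton \cite{GK}, and part (ii) is classical.

\begin{lm}\label{L:concave}
Let $0<u<\infty$.
\begin{enumerate}[\rm(i)]
\item If $0<p<1$ or $p=u=1$, then for all $G_i\geq0$ and $R_i>0$,
$$
\Big\|\sum_iG_i\Big\|_{p,u}\lesssim\Big\|\sum_i\A^1_{R_i}G_i\Big\|_{p,u}.
$$
\item If $0<p<2$ and the finitely many functions $F_k\in L^2$ have spectra in $\{|\xi|\approx2^k\}$, then
$$
\Big\|\sum_kF_k\Big\|_{p,u}\lesssim\Big\|\Big(\sum_k|F_k|^2\Big)^{\frac12}\Big\|_{p,u}.
$$
\end{enumerate}
\end{lm}

\begin{proof}
The case $p=u=1$ of (i) is Fubini's theorem. Otherwise we use an inequality of the form
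\begin{equation}\label{E:distribution}
|\{|F|>\lambda\}|\lesssim|\{H>\lambda\}|+\lambda^{-\gamma}\int_{\{H\leq\lambda\}}H^\gamma,\qquad\lambda>0.
\end{equation}
Its right-hand side is at most $C\sum_{i\geq0}2^{-i\gamma}|\{H>2^{-i}\lambda\}|$, so it implies $\|F\|_{p,u}\lesssim\|H\|_{p,u}$ for $p<\gamma$.

Put $\Omega=\{H>\lambda\}$ and $U_R=\{\A^1_R\mathbf 1_\Omega>1/2\}$. The $R$-neighborhood of $U_R$ lies in $\tilde\Omega=\{M\mathbf 1_\Omega>2^{-n-1}\}$, and $|\tilde\Omega|\lesssim|\Omega|$. Also, by Fubini's theorem,
\begin{equation}\label{E:good}
\int_{U_R^c}G\leq2\int_{\Omega^c}\A_R^1G\qquad\text{for }G\geq0.
\end{equation}

For (i), take $F=\sum G_i$ and $H=\sum\A^1_{R_i}G_i$. Outside $\tilde\Omega$ we have $F=\sum G_i\mathbf 1_{U_{R_i}^c}$, so \eqref{E:good} gives \eqref{E:distribution} with $\gamma=1$.

For (ii), choose $\theta\in C_c^\infty(B(0,1))$ with mean zero and with $\wh\theta\neq0$ on the annulus $\{|\xi|\approx1\}$. Write $F_k=\theta_k*G_k$ and $G_k=\eta_k*F_k$, where $\eta$ is a Schwartz function and the subscript denotes the $L^1$-normalized dilation to scale $2^{-k}$. Take $F=\sum F_k$ and $H^2=\sum\A^1_{2^{-k}}|G_k|^2$. Outside $\tilde\Omega$, the function $F$ agrees with $\sum\theta_k*(G_k\mathbf 1_{U^c_{2^{-k}}})$. By Plancherel's theorem and \eqref{E:good}, the latter has squared $L^2$ norm at most $C\int_{\Omega^c}H^2$. This proves \eqref{E:distribution} with $\gamma=2$.

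Finally, let $0<\epsilon<p$. Peetre's inequality
$$
|F_k(x-y)|\lesssim(1+2^k|y|)^{n/\epsilon}(M|F_k|^\epsilon(x))^{1/\epsilon}
$$
(see \cite[Chapter 1]{Tr}) gives $H^2\lesssim\sum(M|F_k|^\epsilon)^{2/\epsilon}$, and the Fefferman-Stein inequality finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T:global}: sufficiency}

We first prove a Besov estimate. It is convenient to allow smaller $t_\nu$ than those in \eqref{E:t}.

\begin{thm}\label{T:besov}
Let $t_0,\dots,t_N\in[1,2]$ satisfy $t_0'\geq p$ and $t_\nu\leq p_\nu$ for $\nu\geq1$. Let $q>1$ and $r$ be given by \eqref{E:q}, and put
$$
Z=\{\nu\geq1:t_\nu=p_\nu\leq q\},\qquad\frac1{\tau_0}=\max\Big\{1,\sum_{\nu\in Z}\frac1{p_\nu}\Big\}.
$$
Then $\|T_m\|\lesssim\|m\|_{B^{q,r}_{\tau_0}}$.
\end{thm}

\begin{proof}
After slightly decreasing those $t_\nu$ with $t_\nu=p_\nu>q$, we may assume that $t_\nu<p_\nu$ for all $\nu\geq1$ outside $Z$. Put $b_j=2^{jd/q}\|\Lambda_jm\|_{q,r}$ and $R_j=2^{j+1}$. Since $\|\Lambda_jm\|_\infty\lesssim b_j$, the series $m=\sum\Lambda_jm$ converges uniformly. Recall that $\A^t_R$ does not increase $L^a$ norms when $t\leq a$.

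If $p\geq1$, then $\|F\|_p=\|\A_R^pF\|_p\leq\|\A_R^{t_0'}F\|_p$. Proposition~\ref{P:local} and H\"older's inequality give $\|T_{\Lambda_jm}\|\lesssim b_j$, and we sum in $j$.

If $p<1$, put $1/p_Z=\sum_{\nu\in Z}1/p_\nu$. Lemma~\ref{L:concave}(i) and Proposition~\ref{P:local} give
\begin{align*}
\|T_m(f)\|_p&\lesssim\Big\|\sum_jb_j\prod_{\nu=1}^N\A^{t_\nu}_{3R_j}f_\nu\Big\|_p\\
&\leq\Big\|\sum_jb_j\prod_{\nu\in Z}\A^{t_\nu}_{3R_j}f_\nu\Big\|_{p_Z}\prod_{\nu\notin Z}\big\|(M|f_\nu|^{t_\nu})^{1/t_\nu}\big\|_{p_\nu}.
\end{align*}
The functional $\|\cdot\|_{p_Z}^{\tau_0}$ is subadditive, so this is at most $C\|b\|_{\ell^{\tau_0}}\prod_\nu\|f_\nu\|_{p_\nu}$.
\end{proof}

We also need the following embedding of Jawerth-Franke type:
\begin{equation}\label{E:franke}
L^{\rho,1}_{d/\rho}\hookrightarrow B^{a,1}_1,\qquad1<\rho<a<\infty.
\end{equation}
It suffices to check it when $|(I-\Delta)^{d/(2\rho)}m|\leq\mathbf 1_E$ for a set $E$. With $X_j=2^{jd}|E|$, Young's inequality then gives
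$$
2^{jd/a}\|\Lambda_jm\|_{a,1}\lesssim|E|^{1/\rho}\min\{X_j^{1/a-1/\rho},X_j^{1-1/\rho}\},
$$
and the sum over $j$ is at most $C|E|^{1/\rho}$.

\begin{proof}[Proof of the sufficiency in Theorem~\ref{T:global}]
In cases (a) and (c) we have $\|\Lambda_jm\|_{q,r}\lesssim2^{j(d/\rho-d/q-s)}\|m\|_{L^{\rho,\sigma}_s}$. Hence $m\in B^{q,r}_{\tau_0}$, and Theorem~\ref{T:besov} applies.

In case (b), at most one $p_\nu$ equals $1$, because $q>1$. We decrease every $t_\nu>1$ with $\nu\geq1$ so slightly that the new value of $q$ still exceeds $\rho$. Then $\tau_0=1$, and we conclude by \eqref{E:franke} and Theorem~\ref{T:besov}.
\end{proof}

\section{Proof of Theorem~\ref{T:global}: necessity}\label{S:examples}

In this section the $t_\nu$ are given by \eqref{E:t}. We fix Schwartz functions $\varphi,\psi$ on $\R^n$ with the following properties. The function $\wh\varphi$ is supported in $\{|\xi|\leq1/10\}$, and $|\varphi|\gtrsim1$ on $[-1,1]^n$. The function $\wh\psi$ is supported in $\{|\xi|\leq1/4\}$ and equals $1$ on the support of $\wh\varphi$, and $\psi(0)=0$.

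We begin with two examples for the critical smoothness. In the first one, the functions $f_\nu$ with $\nu\in Z$ are extremal at $K$ different scales at once.

\begin{prop}\label{P:scales}
Let $q>1$, $p\leq2$, $0<u<\infty$ and $Z\subseteq\{\nu\geq1:p_\nu\leq\min\{2,q\}\}$. For each $K\in\N$ there are a symbol $m$ and Schwartz functions $f_\nu$ such that
\begin{equation}\label{E:lower}
\|T_m(f)\|_{p,u}\gtrsim K^{\frac1u},\qquad\prod_{\nu=1}^N\|f_\nu\|_{p_\nu}\lesssim K^{\frac1p-\sum_{\nu\in Z}\frac1{p_\nu}},
\end{equation}
and the following statements hold.
\begin{enumerate}[\rm(A)]
\item $\|m\|_{B^{q,1}_\kappa}\lesssim K^{1/\kappa}$ for every $\kappa>0$.
\item If $Z\neq\{1,\dots,N\}$, then $\sup_k\|\phi\,m(2^k\cdot)\|_{B^{q,1}_1}\lesssim1$.
\item If $Z\neq\{1,\dots,N\}$ and $q\geq2$, then $\|m\|_{L^{q,1}_{d/q}}\lesssim K^{1/q}$.
\end{enumerate}
Statements {\rm(A)--(C)} remain true if $m$ is composed with a fixed invertible linear map.
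\end{prop}

\begin{proof}
Write $J=J_*$, and put $w_\nu=1/t_\nu$ for $\nu\in J$ and $w_\nu=1$ otherwise. As $J$ attains the maximum in \eqref{E:q},
\begin{equation}\label{E:w}
\sum_{\nu=0}^Nw_\nu=\frac{|J|-1}q+N+2-|J|.
\end{equation}
Let $1\leq i\leq K$ and $R=2^i$. Let $\Gamma_R$ consist of those $z\in\Gamma$ with $z_\nu\in[-R,R]^n$ for $\nu\in J$ and $z_\nu=0$ for $\nu\notin J$. Then $\#\Gamma_R\approx R^{n(|J|-1)}$. For $\nu\geq1$ we choose signs $A_\nu$ and functions $g_{\nu,i}$ as follows.
\begin{enumerate}[(1)]
\item If $\nu\in J$ and $p_\nu\leq2$, then $A_\nu=1$ and $g_{\nu,i}=\beta$, where $\wh\beta\in C_c^\infty((-3,3)^n)$ equals $1$ on $[-2,2]^n$.
\item If $\nu\in J$ and $p_\nu>2$, let $P(x)=\sum_{a\in\Z^n\cap[-R,R]^n}A_\nu(a)\ex(a\cdot x)$ be a tensor product of Rudin-Shapiro polynomials, so that $\|P\|_\infty\lesssim R^{n/2}$. Put $g_{\nu,i}=R^{-n/p_\nu-n/2}(\psi P)(\cdot/R)$.
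\item If $\nu\notin J$, then $A_\nu=1$ and $g_{\nu,i}=R^{-n/p_\nu}\psi(\cdot/R)$.
\end{enumerate}
In each case, for $z\in\Gamma_R$, the function $\wh{g_{\nu,i}}$ equals $R^{n(w_\nu-1/p_\nu)}A_\nu(z_\nu)$ on the support of $\wh\varphi(R\cdot-z_\nu)$. With independent random signs $\varepsilon_{i,z_0}$, define
$$
\mu_i(\xi)=R^{-\frac{n(|J|-1)}q}\sum_{z\in\Gamma_R}\varepsilon_{i,z_0}\prod_{\nu=1}^NA_\nu(z_\nu)\wh\varphi(R\xi_\nu-z_\nu).
$$
Let $\lambda\in(\R^n)^N$ have components $\lambda_\nu=0$ for $\nu\in Z$ and $\lambda_\nu=(1,0,\dots,0)$ otherwise. We set
$$
m=\sum_{i=1}^K\mu_i(\cdot-100^i\lambda),\qquad
f_\nu(x)=\begin{cases}\beta(x),&\nu\in Z,\\ \sum_{i=1}^K\ex(100^ix_1)g_{\nu,i}(x),&\nu\notin Z.\end{cases}
$$

For $\nu\notin Z$ we have $\|f_\nu\|_{p_\nu}\lesssim K^{1/p_\nu}$. In case (1), orthogonality on unit cubes even gives the bound $K^{1/2}$. In cases (2) and (3) we use $|f_\nu|\lesssim\sum_{i\leq K}2^{-in/p_\nu}|\psi(2^{-i}\cdot)|$, together with $\psi(0)=0$ if $p_\nu=\infty$. This proves the second part of \eqref{E:lower}.

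By the location of the spectra, $T_m(f)$ is the sum over $i$ of modulations of the functions $T_{\mu_i}(g_{1,i},\dots,g_{N,i})$. By \eqref{E:w}, the latter function equals
$$
R^{-\frac np}\varphi(x/R)^N\sum_{z_0}\varepsilon_{i,z_0}R^{-n(|J|-2+w_0)}\,n_R(z_0)\,\ex(-x\cdot z_0/R),
$$
where $n_R(z_0)$ counts the points of $\Gamma_R$ with the given $z_0$. We have $\sum n_R(z_0)^2\gtrsim R^{2n(|J|-2+w_0)}$. This is trivial if $0\notin J$. If $0\in J$, then $w_0=1/2$, and it follows from the Cauchy-Schwarz inequality.

Fix $0<\epsilon<\min\{p,u\}$. Khintchine's inequality now gives $\E|T_m(f)(x)|^\epsilon\gtrsim|x|^{-\epsilon n/p}$ for $1\leq|x|\leq2^K$. Hence, for some choice of the signs,
$$
K\lesssim\int_{1\leq|x|\leq2^K}|T_m(f)(x)|^\epsilon|x|^{\frac{\epsilon n}p-n}\,dx\lesssim\|T_m(f)\|_{p,u}^\epsilon K^{1-\frac\epsilon u},
$$
by H\"older's inequality in Lorentz spaces. This proves \eqref{E:lower}.

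The functions $\mu_i$ are supported in $[-2,2]^d$ and satisfy $\|\partial^\alpha\mu_i\|_{q,1}\lesssim2^{i(|\alpha|-d/q)}$, so (A) follows from \eqref{E:standard}. If $\lambda\neq0$, then $\phi\,m(2^k\cdot)$ involves only the boundedly many terms with $100^i\approx2^k$. Each of them satisfies the hypothesis of \eqref{E:standard} with $h=i+k$, which gives (B).

If $q\geq2$, then $|J|=N+1$ and $\|\partial^\alpha\mu_i\|_\infty\lesssim2^{i(|\alpha|-d/q)}$. By \eqref{E:standard} and the rapid decay of the kernel of $(I-\Delta)^{d/(2q)}$ away from the origin,
$$
|(I-\Delta)^{d/(2q)}\mu_i(\xi)|\lesssim(1+|\xi|)^{-d-1}.
$$
Thus $(I-\Delta)^{d/(2q)}m$ is $O(1)$ in $L^\infty$ and $O(K)$ in $L^1$, which gives (C). The proofs of (A)--(C) are unaffected by a linear change of variables.
\end{proof}

\begin{cor}\label{C:scales}
Assume that $q>1$ and that the condition $p<2<\min_\nu p_\nu$ fails. Put $t=\min_\nu t_\nu$, so that $t<q$. For every $K$ there is a symbol with $\|T_m\|\gtrsim K^{1/t}$ that satisfies the estimate in {\rm(B)} and, if $q\geq2$, the estimate in {\rm(C)}.
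\end{cor}

\begin{proof}
If $p<2$, take $u=p$ and $Z=\{\nu\}$, where $p_\nu=t$. If $p\geq2$, then $t=p'$. By duality, $\|T_m\|$ is the norm of the operator with symbol $m(-\sum_\nu\xi_\nu,\xi_2,\dots,\xi_N)$ from $L^{p'}\times L^{p_2}\times\dots\times L^{p_N}$ to $L^{p_1'}$. These exponents have the same $q$, and $p_1'\leq2$. We apply Proposition~\ref{P:scales} to them with $Z=\{1\}$.
\end{proof}

The second example exploits the well-known quadratic modulation symmetry of operators like the bilinear Hilbert transform.

\begin{prop}\label{P:chirp}
There is a compactly supported continuous function $m$, vanishing near the origin, that belongs to $L^{\rho,1}_{(N-1)n/2}$ for every $1<\rho<\infty$ and satisfies $\|T_m\|=\infty$ for all $p_1,\dots,p_N$.
\end{prop}

\begin{proof}
The lattice $\mathbb L=\{y\in(\Z^n)^N:\sum_\nu y_\nu=0\}$ has rank $D=(N-1)n$. Choose $w\in C_c^\infty(\R^d)$ with $w\geq0$ and $w(0)>0$, and put
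$$
v_i(\xi)=2^{-iD}\sum_{y\in\mathbb L}w(2^{-i}y)\,\ex(-\sqrt2|y|^2-y\cdot\xi),\qquad i\geq1.
$$
Fix a basis of $\mathbb L$. Its Gram matrix $G$ is invertible and has integer entries. Weyl differencing and Poisson summation give
$$
|v_i(\xi)|^2\lesssim2^{-iD}\sum_{h\in\Z^D,\ |h|\lesssim2^i}\big(1+2^i\operatorname{dist}(2\sqrt2\,Gh,\Z^D)\big)^{-D-1}.
$$
Since $\operatorname{dist}(\sqrt2a,\Z)\gtrsim1/|a|$ for non-zero integers $a$, the points $2\sqrt2\,Gh$ are $c2^{-i}$-separated modulo $\Z^D$. The last sum is therefore bounded, and Bernstein's inequality gives $\|\partial^\alpha v_i\|_\infty\lesssim2^{i(|\alpha|-D/2)}$.

Let $\theta$ be a Schwartz function with compact spectrum such that $\theta(0)=1$ and $\theta=0$ on $\Z^n\setminus\{0\}$. Let $\Phi\in C_c^\infty(\R^d)$ equal $1$ on $(\operatorname{supp}\wh\theta)^N$, and define $m=\Phi\sum_{i\geq1}v_i/i$. By \eqref{E:standard},
$$
2^{jD/2}\|\Lambda_jm\|_\rho\lesssim(1+j)^{-1},\qquad1<\rho<\infty.
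$$
This sequence lies in $\ell^{\min\{\rho,2\}}$, so $m\in L^\rho_{D/2}$ by Littlewood-Paley theory. As $\rho$ is arbitrary, we also have $m\in L^{\rho,1}_{D/2}$.

Now take all $f_\nu$ equal to $\sum_{a\in\Z^n,\,|a|\leq R}\ex(\sqrt2|a|^2)\theta(\cdot-a)$. Then $\prod_\nu\|f_\nu\|_{p_\nu}\lesssim R^{n/p}$, and
$$
T_m(f)(x)=\sum_{i\geq1}\frac{2^{-iD}}i\sum_{y\in\mathbb L}w(2^{-i}y)\,\ex(-\sqrt2|y|^2)\prod_{\nu=1}^Nf_\nu(x-y_\nu).
$$
For $y\in\mathbb L$ we have $\sum_\nu|x-y_\nu|^2=N|x|^2+|y|^2$. So if $x\in\Z^n$, all non-zero terms have the same argument, and
$$
|T_m(f)(x)|\gtrsim\sum_{2^i\leq cR}\frac1i\approx\log\log R,\qquad x\in\Z^n,\ |x|\leq R/2.
$$
The spectrum of $T_m(f)$ lies in a fixed compact set. The Plancherel-P\'olya inequality $\|F\|_{\ell^p(\Z^n)}\lesssim\|F\|_p$ for such functions \cite[Chapter 1]{Tr} gives $\|T_m\|\gtrsim\log\log R$ for all large $R$. Finally, a translation of $m$ moves its support away from the origin without changing $\|T_m\|$.
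\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{T:global}]
Assume that $\|T_m\|\lesssim\|m\|_{L^{\rho,\sigma}_s}$.

\emph{The smoothness.} We have $\|T_{m(\epsilon\cdot)}\|=\|T_m\|$. Letting $\epsilon\to0$ shows that $|m(0)|\lesssim\|T_m\|$ for Schwartz $m$. Hence the Bessel kernel of order $s$ lies in $L^{\rho',\sigma'}$. This means that $s>d/\rho$, or that $s=d/\rho$ and $\sigma=1$.

\emph{A lattice inequality.} For a finitely supported sequence $c$ on $\Gamma$, let $m(\xi)=\sum_zc(z)\prod_{\nu\geq1}\wh\varphi(\xi_\nu-z_\nu)$. Then $\|m\|_{L^{\rho,\sigma}_s}\lesssim\|c\|_{\rho,\sigma}$. If $f_\nu=\psi P_\nu$ with trigonometric polynomials $P_\nu$, then
$$
T_m(f)(x)=\varphi(x)^N\sum_{z\in\Gamma}c(z)\prod_{\nu=1}^N\wh{P_\nu}(z_\nu)\,\ex(-x\cdot z_0).
$$
So the $L^p(\T^n)$ norm of the last sum is at most $C\|c\|_{\rho,\sigma}\prod_\nu\|P_\nu\|_{p_\nu}$. If $p<2$, the same is true of its $L^2(\T^n)$ norm: multiply $c(z)$ by random signs indexed by $z_0$ and use Khintchine's inequality. Pairing with a polynomial $P_0$ and taking the supremum over $c$, we obtain
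\begin{equation}\label{E:necessary}
\Big\|\prod_{\nu=0}^N\wh{P_\nu}(z_\nu)\Big\|_{\ell^{\rho',\sigma'}(\Gamma)}\lesssim\|P_0\|_{t_0}\prod_{\nu=1}^N\|P_\nu\|_{p_\nu}.
\end{equation}

From now on all polynomials depend on $x_1$ only. The theorem of de Leeuw, Kahane and Katznelson \cite{LKK} states that for each $P\in L^2(\T)$ there is a continuous $g$ with $|\wh g|\geq|\wh P|$ and $\|g\|_\infty\leq C\|P\|_2$. If $P$ is a polynomial, we can replace $g$ by a de la Vall\'ee Poussin mean. Therefore \eqref{E:necessary} holds with $t_\nu$ in place of $p_\nu$.

\emph{The exponents $\rho$ and $\sigma$.} The Fej\'er kernel $F_R$ satisfies $\|F_R\|_t\lesssim R^{1/t'}$, and $\wh{F_R}\geq1/2$ on $[-R/2,R/2]$. Let $J$ attain the maximum in \eqref{E:q}, so that $\sum_{\nu\in J}1/t_\nu'=(|J|-1)/q'$. Take $P_\nu=F_R$ for $\nu\in J$ and $P_\nu=1$ otherwise. Then \eqref{E:necessary} gives $R^{(|J|-1)/\rho'}\lesssim R^{(|J|-1)/q'}$, and so $\rho\leq q$.

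Suppose next that $\rho=q=t_{\nu_0}$. Take $P_{\nu_0}=P$, $P_\nu=F_R$ for $\nu\in J_-$, and $P_\nu=1$ otherwise, where $R$ is much larger than the degree of $P$. Each frequency of $P$ is the $\nu_0$-th coordinate of $\gtrsim R^{|J_-|-1}$ points of $\Gamma$ at which all the other factors are at least $1/2$. By \eqref{E:balance}, $\sum_{\nu\in J_-}1/t_\nu'=(|J_-|-1)/q'$. The powers of $R$ thus cancel in \eqref{E:necessary}, leaving $\|\wh P\|_{q',\sigma'}\lesssim\|P\|_q$.

Let $P=\sum_{i=1}^K2^{-i/q'}F_{2^i}$. Then $|P(x)|\lesssim\min\{|x|^{-1/q},2^{K/q}\}$ for $|x|\leq1/2$, and $\wh P(a)\gtrsim(1+|a|)^{-1/q'}$ for $|a|\leq2^{K-1}$. Hence $K^{1/\sigma'}\lesssim K^{1/q}$, that is, $\sigma\leq q'$.

\emph{The remaining case.} We must exclude $\rho=q$, $s=d/q$, $\sigma=1$. If $p<2<\min_\nu p_\nu$, then $d/q=(N-1)n/2$, and Proposition~\ref{P:chirp} applies. If this condition fails and $q\geq2$, then Corollary~\ref{C:scales} gives $K^{1/t}\lesssim K^{1/q}$, which is false.

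Finally, let $q<2$. Then $p<2$, $0\notin J_*$, and $t_\nu=p_\nu$ for $\nu\in J_*$. Proposition~\ref{P:scales} with $Z=J_*$ and $u=p$ gives $\|T_m\|\gtrsim K^{1+(|J_*|-1)/q}$. On the other hand, $\|m\|_{L^{q,1}_{d/q}}\lesssim\|m\|_{B_1^{q,1}}\lesssim K$, a contradiction.
\end{proof}

\begin{rmk}
For the choice \eqref{E:t}, the index $\tau_0$ in Theorem~\ref{T:besov} cannot be increased. If $\tau_0<1$, this follows from \eqref{E:lower} and (A). If $\tau_0=1$, take $m=\sum_{i\leq K}\Psi(2^i\cdot)$ with a Schwartz function $\Psi$ such that $\Psi(0)=1$. Then $\|T_m\|\gtrsim K$, while $\|m\|_{B^{q,1}_\kappa}\lesssim K^{1/\kappa}$.
\end{rmk}

\section{Proof of Theorem~\ref{T:unified}}\label{S:unified}

Let $1<p_1,\dots,p_N<\infty$, and put $p_0=p'$ if $p>1$. The index $\nu$ now runs over $0,\dots,N$ if $p>1$, and over $1,\dots,N$ if $p\leq1$. We begin with a reduction that will also be used in Section~\ref{S:critical}. It is valid for any $t_\nu\in(1,2]$, with $t_0=2$ if $p\leq1$, and with the corresponding $q$, $r$ and $a_{k,j}$. We assume that $\sup_k\sum_ja_{k,j}<\infty$.

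For integers $l\leq k$, define
$$
m_k=\phi(2^{-k}\cdot)m,\qquad m_{k,l}=\big(\Lambda_{k-l}[\phi\,m(2^k\cdot)]\big)(2^{-k}\cdot),\qquad c_{k,l}=a_{k,k-l}.
$$
Then $m_k=\sum_lm_{k,l}$ uniformly, $m_{k,l}$ has spectrum in $\{|y|\leq2^{1-l}\}$, and $2^{-ld/q}\|m_{k,l}\|_{q,r}=c_{k,l}$. We write $\A^t_{[l]}$ for $\A^t_R$ with $R=6\cdot2^{-l}$.

Let $S_k$ be a smooth Fourier cutoff on $\R^n$, obtained by dilating $S_0$, whose symbol equals $1$ for $|\xi|\leq2^k$ and $0$ for $|\xi|\geq2^{k+1}$. Fix a large integer $b=b(N)$, and put $L_k=S_{k-b}$ and $D_k=S_{k+b}-S_{k-b}$. For a set $E$ of indices, let $f_\nu^{k,E}=D_kf_\nu$ if $\nu\in E$, and $f_\nu^{k,E}=L_kf_\nu$ otherwise. Define
$$
W^E_{k,l}=c_{k,l}^{-1}\,T_{m_{k,l}}(f_1^{k,E},\dots,f_N^{k,E}),
$$
with $W^E_{k,l}=0$ if $c_{k,l}=0$. Proposition~\ref{P:local} gives
\begin{equation}\label{E:W}
\A^{t_0'}_{2^{1-l}}W^E_{k,l}\lesssim\prod_{\nu=1}^N\A^{t_\nu}_{[l]}f_\nu^{k,E}.
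\end{equation}

Suppose that $p>1$. In $\int T_{m_k}(f)f_0$ we may replace every $f_\nu$ by $D_kf_\nu+L_kf_\nu$. After expansion, the terms with $|E|\leq1$ vanish, because $m_k$ is supported in $\{|\xi|\geq2^{k-1}\}$. Thus, for Schwartz $f_0$,
\begin{equation}\label{E:banach}
\Big|\int T_m(f)f_0\Big|\leq\sum_{|E|\geq2}Q_E(c),\quad\text{where}\quad Q_E(\omega)=\sum_{k,l}\omega_{k,l}\Big|\int W^E_{k,l}\,f_0^{k,E}\Big|.
\end{equation}

Suppose that $p\leq1$. We expand $T_{m_k}(f)$ in the same way. The term with $E=\emptyset$ vanishes, and the terms with $|E|=1$ have spectrum in $\{|\xi|\approx2^k\}$. Put $\gamma=2$ if $|E|=1$, and $\gamma=1$ if $|E|\geq2$. By Lemma~\ref{L:concave}(ii) and Fatou's lemma,
\begin{equation}\label{E:quasi}
\|T_m(f)\|_{p,u}\lesssim\sum_{E\neq\emptyset}\Big\|\Big(\sum_k\Big(\sum_lc_{k,l}|W^E_{k,l}|\Big)^\gamma\Big)^{\frac1\gamma}\Big\|_{p,u}.
\end{equation}
In this case we define $Q_E(\omega)=\|(\sum_{k,l}\omega_{k,l}|W^E_{k,l}|^\gamma)^{1/\gamma}\|_p$.

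For non-negative weights $\omega=\{\omega_{k,l}\}$, put
$$
G^t_\omega f=\Big(\sum_{k,l}\omega_{k,l}(\A^t_{[l]}D_kf)^2\Big)^{\frac12},\qquad
H^t_\omega f=\sup_{\omega_{k,l}>0}\A^t_{[l]}(|D_kf|+|L_kf|).
$$
Choose $E'\subseteq E$ with $\min\{|E|,2\}$ elements. We claim that in both cases
\begin{equation}\label{E:Q}
Q_E(\omega)\lesssim\prod_{\nu\in E'}\|G^{t_\nu}_\omega f_\nu\|_{p_\nu}\prod_{\nu\notin E'}\|H^{t_\nu}_\omega f_\nu\|_{p_\nu}.
\end{equation}
If $p>1$, we first use $|\int Wg|\leq\int\A_R^{t_0'}W\,\A_R^{t_0}g$. If $p\leq1$, we first apply Lemma~\ref{L:concave}(i) in $L^{p/\gamma}$ and use $\A^1_R|W|^\gamma\leq(\A^2_RW)^\gamma$. In either case \eqref{E:Q} then follows from \eqref{E:W} and the inequalities of Cauchy-Schwarz and H\"older.

We also record that, by duality and the maximal theorem,
\begin{equation}\label{E:dual}
\Big\|\sum_i\A^1_{R_i}g_i\Big\|_a\lesssim\Big\|\sum_ig_i\Big\|_a,\qquad g_i\geq0,\quad1\leq a<\infty.
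\end{equation}

When $t_\nu=p_\nu$, the maximal theorem does not control the right-hand side of \eqref{E:Q}. The next lemma does, for weights of a special form.

\begin{lm}\label{L:intervals}
Let $I_1,I_2,\dots$ be finitely many disjoint finite intervals of integers, and put $l_i=\min I_i$. Let $\omega_{k,l}=1$ if $l=l_i$ and $k\in I_i$ for some $i$, and $\omega_{k,l}=0$ otherwise. If $1<a<\infty$ and $t=\min\{a,2\}$, then
$$
\|G^t_\omega f\|_a+\|H^t_\omega f\|_a\leq C\|f\|_a,
$$
with $C$ independent of the intervals.
\end{lm}

\begin{proof}
List the intervals in increasing order, and put $k_i=\max I_i$ and
$$
V_i=\Big(\sum_{k\in I_i}|D_kf|^2\Big)^{\frac12}+\sup_{k\in I_i}|L_kf-L_{l_i}f|.
$$
We have $\A^t_{[l]}L_lf\lesssim Mf$. Together with Minkowski's inequality, which applies since $t\leq2$, this gives
$$
G^t_\omega f+H^t_\omega f\lesssim Mf+\Big(\sum_i(\A^t_{[l_i]}V_i)^2\Big)^{\frac12}.
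$$

Let $V_i^\#(x)$ be the supremum of $V_i$ over $B(x,16\sqrt n\,2^{-k_i})$, and let $f_i=(L_{k_i+1}-L_{l_i-1})f$. For $k\in I_i$ we have $(L_k-L_{l_i})f=(L_k-L_{l_i})f_i$ and $D_kf=S_{k+b+1}D_kf$. Hence
$$
V_i^\#\lesssim\Big(\sum_{k\in I_i}(MD_kf)^2\Big)^{\frac12}+Mf_i.
$$
Every sum $\sum_i\pm f_i$ is obtained from $f$ by a Mikhlin multiplier with uniform bounds. The inequalities of Khintchine, Littlewood-Paley and Fefferman-Stein therefore give
\begin{equation}\label{E:V}
\Big\|\Big(\sum_i(V_i^\#)^2\Big)^{\frac12}\Big\|_a\lesssim\|f\|_a.
\end{equation}
If $a\geq2$, the lemma follows from \eqref{E:V} and \eqref{E:dual}.

Let $a<2$ and $\kappa=2/a$. Given a translate of the dyadic grid, let $\E_i$ be the conditional expectation with respect to its cubes of side $2^{4-l_i}$. Let $u_i(x)$ be the supremum of $V_i^a$ over the cube of side $2^{4-k_i}$ containing $x$. Then $V_i^a\leq u_i\leq(V_i^\#)^a$. Since the intervals are disjoint, $\E_iu_j=u_j$ for $j<i$. We claim that
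\begin{equation}\label{E:lepingle}
\Big\|\Big(\sum_i(\E_iu_i)^\kappa\Big)^{\frac1\kappa}\Big\|_1\lesssim\Big\|\Big(\sum_iu_i^\kappa\Big)^{\frac1\kappa}\Big\|_1.
\end{equation}
This is a form of L\'epingle's inequality \cite{Le}, and we include a proof. Put $s_i=(\sum_{j\leq i}u_j^\kappa)^{1/\kappa}$, $s_0=0$, $s=\max_is_i$, $d_i=\E_is_i-s_{i-1}\geq0$ and $d_*=\sum_id_i$. Then $\int d_*=\int s$. By Jensen's inequality,
$$
(\E_iu_i)^\kappa\leq(s_{i-1}+d_i)^\kappa-s_{i-1}^\kappa\leq\kappa\,d_i(s+d_*)^{\kappa-1}.
$$
Hence $\sum_i(\E_iu_i)^\kappa\leq\kappa(s+d_*)^\kappa$, which proves \eqref{E:lepingle}.

Now average over the translations of the grid by vectors in $[0,2^{4-l_1})^n$. The average of $\E_i$ is the convolution with $\prod_{j=1}^nh^{-1}(1-|y_j|/h)_+$, where $h=2^{4-l_i}$. So $(\A^a_{[l_i]}V_i)^a$ is dominated by the average of $\E_iu_i$. Minkowski's inequality in $L^1(\ell^\kappa)$, \eqref{E:lepingle} and \eqref{E:V} complete the proof.
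\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:unified}]
Let the $t_\nu$ be as in \eqref{E:t}, and normalize so that $\Hc(m)=1$ and $\|f_\nu\|_{p_\nu}=1$. The numbers $b_{k,l}=\sup_{k'\geq k}c_{k',l}$ are non-increasing in $k$, and $\sum_{l\leq k}b_{k,l}^\tau\leq1$ for every $k$. By monotone convergence, we may restrict the sums in \eqref{E:banach} and \eqref{E:quasi} to $-K\leq l\leq k\leq K$.

We construct sets $C_{k,l}\subseteq[0,1]$ of measure $b_{k,l}^\tau$ by induction on $k$. First choose $C_{k,l}\subseteq C_{k-1,l}$ for $l<k$. Then choose $C_{k,k}$ disjoint from these sets, which is possible because $\sum_lb_{k,l}^\tau\leq1$. For fixed $k$, the sets $C_{k,l}$ are pairwise disjoint.

For $\alpha\in[0,1]$, put $\omega^\alpha_{k,l}=\mathbf 1_{C_{k,l}}(\alpha)$. Each set $\{k:\alpha\in C_{k,l}\}$ is either empty or an interval starting at $l$, and these intervals are disjoint. Lemma~\ref{L:intervals} and \eqref{E:Q} therefore give $Q_E(\omega^\alpha)\lesssim1$ for every $\alpha$.

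If $p>1$, then $c_{k,l}\leq\int_0^1\omega^\alpha_{k,l}\,d\alpha$. Hence $Q_E(c)\lesssim1$, and \eqref{E:banach} proves the theorem.

If $p\leq1$, we use that for given $k$ and $\alpha$ at most one $\omega^\alpha_{k,l}$ is non-zero. Thus
$$
\Big(\sum_lc_{k,l}|W^E_{k,l}|\Big)^p\leq\sum_lb_{k,l}^p|W^E_{k,l}|^p=\int_0^1\Big(\sum_l\omega^\alpha_{k,l}|W^E_{k,l}|^\gamma\Big)^{\frac p\gamma}d\alpha.
$$
We take the $\ell^{\gamma/p}$ norm in $k$, apply Minkowski's inequality and integrate over $\R^n$. By \eqref{E:quasi} with $u=p$, this gives $\|T_m(f)\|_p^p\lesssim\sum_E\int_0^1Q_E(\omega^\alpha)^p\,d\alpha\lesssim1$.
\end{proof}

\section{Proof of Theorem~\ref{T:critical}}\label{S:critical}

We keep the notation of Section~\ref{S:unified} and assume that $\sum_lc_{k,l}\leq1$ for every $k$. If $p\leq1$, Jensen's inequality and \eqref{E:quasi} give $\|T_m(f)\|_p\lesssim\sum_EQ_E(c)$. If $p>1$, we have \eqref{E:banach}. In view of \eqref{E:Q}, it remains to estimate $G^t_c$ and $H^t_c$ for $1<t\leq2$.

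First, $H^t_cf\lesssim(M(Mf)^t)^{1/t}$. So $H^t_c$ is bounded on $L^a$ for $a>t$, and $H^2_c$ maps $L^2$ to $L^{2,\infty}$. Second, if $2\leq a<\infty$, then $G^t_c\leq G^2_c$ is bounded on $L^a$, by \eqref{E:dual} and the Littlewood-Paley inequality. If $t<a<2$, then $G^t_cf\leq(\sum_k(M|D_kf|^t)^{2/t})^{1/2}$, which is bounded on $L^a$ by the Fefferman-Stein inequality. We conclude that
\begin{equation}\label{E:open}
\|T_m\|\lesssim\sup_k\|\phi\,m(2^k\cdot)\|_{B_1^{q,r}}\qquad\text{if }t_\nu<p_\nu\text{ for all }\nu.
\end{equation}

\begin{proof}[Proof of the positive statements]
If $p<2<\min_\nu p_\nu$, then \eqref{E:open} applies with all $t_\nu=2$ and $r=\infty$.

If $\rho<q$, we decrease the numbers \eqref{E:t} slightly, keeping $t_0=2$ when $p\leq1$. We obtain $t_\nu<p_\nu$ and a new exponent $\tilde q$ that still exceeds $\rho$. Both $B_1^{\rho,\sigma}$ and $L^{\rho,1}_{d/\rho}$ embed into $B_1^{\tilde q,1}$, by Bernstein's inequality and by \eqref{E:franke}. Hence \eqref{E:open} gives the sufficiency in (i) and (ii).

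In (iii) all $t_\nu$ equal $2$. We use \eqref{E:quasi} with $u=2$ and repeat the proof of \eqref{E:Q} with Lorentz norms. Here $G^2_cf_\nu\in L^2$ and $H^2_cf_\nu\in L^{2,\infty}$. If $|E|=1$, the product of one function from $L^2$ and $N-1$ functions from $L^{2,\infty}$ lies in $L^{2/N,2}$, and Lemma~\ref{L:concave}(i) is applied in $L^{1/N,1}$. If $|E|\geq2$, two of the factors lie in $L^2$. The product then lies in $L^{2/N,1}\subseteq L^{2/N,2}$, and Lemma~\ref{L:concave}(i) is applied in $L^{2/N,1}$.
\end{proof}

\begin{proof}[Proof of the negative statements]
The space $B_1^{\rho,1}$ embeds into both $B_1^{\rho,\sigma}$ and $L^{\rho,1}_{d/\rho}$. So either inequality in (i) or (ii) implies \eqref{E:hormander} with $X=B_1^{\rho,1}$. By Proposition~\ref{P:comparison} below, this gives
$$
\|T_m\|\lesssim\|m\|_{B_1^{\rho,1}}\lesssim\|m\|_{L^{\rho,1}_s},\qquad s>d/\rho.
$$
Theorem~\ref{T:global} then forces $\rho\leq q$.

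If $\rho=q$, Corollary~\ref{C:scales} forces $p<2<\min_\nu p_\nu$, which proves (i). In that last case $d/q=(N-1)n/2$, and the symbol of Proposition~\ref{P:chirp} disproves the inequality in (ii).

Finally, Proposition~\ref{P:scales} with $Z=\{2,\dots,N\}$ shows that the inequality in (iii) implies $K^{1/u}\lesssim K^{1/2}$ for all $K$. Hence $u\geq2$.
\end{proof}

\section{Comparison of Theorem~\ref{T:unified} with other multiplier theorems}\label{S:comparison}

In the next proposition, the parameters $1<q<\infty$, $1\leq r\leq\infty$ and $0<\tau\leq1$ in the definition of $\Hc$ may be arbitrary.

\begin{prop}\label{P:comparison}
We have $\Hc(m)\lesssim\|m\|_{B^{q,r}_\tau}$. If $s>d/q$, we also have $\Hc(m)\lesssim\sup_k\|\phi\,m(2^k\cdot)\|_{L^{q,r}_s}$.
\end{prop}

\begin{proof}
The second estimate holds because its right-hand side dominates $2^{j(s-d/q)}a_{k,j}$ for all $k$ and $j$.

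For the first one, note that $\Hc^\tau$ is subadditive. It therefore suffices to show that $\Hc(\Lambda_im)\lesssim b_i$, where $b_i=2^{id/q}\|\Lambda_im\|_{q,r}$. Let $v=(\Lambda_im)(2^k\cdot)$. By Bernstein's inequality,
$$
\|\partial^\alpha(\phi v)\|_{q,r}\lesssim b_i2^{(i+k)_+(|\alpha|-d/q)};
$$
when $i+k<0$ we use here that $\|v\|_\infty\lesssim b_i$. By \eqref{E:standard}, the coefficients of $\Lambda_im$ satisfy $a_{k,j}\lesssim b_i2^{-\delta|j-(i+k)_+|}$. For $h\geq0$ we have $|j+h-(i+k+h)_+|\geq|j-(i+k)_+|$. The same bound thus holds for $\sup_ha_{k+h,j+h}$, and we sum over $j$.
\end{proof}

In the case $N=2$, $p_1=p_2=2$, the two hypotheses in Proposition~\ref{P:comparison} are incomparable \cite[Section 6]{S}. The condition $\Hc(m)<\infty$ is therefore strictly weaker than each of them. By Theorem~\ref{T:critical}(iii), its inner supremum cannot be deleted. We finish with a third class of symbols to which it applies.

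\begin{proof}[Proof of Corollary~\ref{C:sum}]
Put $u_i=\phi(2^{-i}\cdot)m$ and $m^\Sigma=\sum_km(2^k\cdot)$. For every $k$ we have $\phi\,m^\Sigma(2^k\cdot)=\sum_{i\geq0}u_i(2^i\cdot)$. Since $\|u_i\|_\infty\lesssim\beta_i$, the symbol $m^\Sigma$ is bounded when $\sum\beta_i^\tau<\infty$. By scaling,
$$
2^{\frac{jd}q}\|\Lambda_j[u_i(2^i\cdot)]\|_{q,r}\lesssim2^{\frac{(j-i)d}q}\min\{1,2^{-(j-i)s}\}\beta_i\leq2^{-\delta|i-j|}\beta_i.
$$
Hence the coefficients of $m^\Sigma$ satisfy $a_{k,j}\lesssim\sum_{l\in\Z}2^{-\delta|l|}\beta_{(j+l)_+}$. The right-hand side is independent of $k$ and non-increasing in $j$, and its $\ell^\tau$ quasi-norm is at most $C\|\beta\|_{\ell^\tau}$. Thus $\Hc(m^\Sigma)\lesssim\|\beta\|_{\ell^\tau}$, and Theorem~\ref{T:unified} applies.

For the converse, let $e$ be a unit vector in $\R^d$. Let $\Psi\geq0$ be smooth and supported in the unit ball, with $\Psi(0)>0$. For small $c>0$, the function $m=c\sum_{i\geq2}\beta_{i+1}\Psi(\cdot-2^ie)$ satisfies the hypotheses. On the other hand,
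$$
m^\Sigma(\xi)\geq c\sum_{i\geq2}\beta_{i+1}\Psi(2^i(\xi-e)),
$$
and if $\sum\beta_i=\infty$, this tends to infinity as $\xi\to e$.
\end{proof}

\end{document}
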